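# A short proof of the Petean–Ruiz stability criterion on M × ℝⁿ, and the bound λ(m,n) < m

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M^m,g)$ be a closed manifold of scalar curvature $m(m-1)$. Petean and Ruiz proved that the solution of the Yamabe equation on $M\times\mathbb R^n$ that depends only on the Euclidean variable is stable if and only if $\lambda_1(M)\ge\lambda(m,n)$, where $\lambda(m,n)$ is a dimensional constant. We derive this theorem directly from the Poincaré inequality on $M$, without compactness arguments, regularity theory or rearrangement. Petean and Ruiz also checked numerically that $\lambda(m,n)<m$ when $m+n\le 9$. We prove this inequality for all $m,n\ge2$. In particular, the solution is stable whenever $g$ is a Yamabe metric.

## 1. Introduction

### Setting

Let $m,n\ge 2$. Let $(M^m,g)$ be a closed connected Riemannian manifold of constant scalar curvature $m(m-1)$, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta_g$. Give $X=M\times\mathbb R^n$ the product metric, write its points as $(y,x)$, and put

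$$
N=m+n,\qquad p=\frac{2N}{N-2},\qquad a=\frac{4(N-1)}{N-2},\qquad \mu=\frac{m(m-1)}{a}.
$$

The Yamabe functional of $X$ is

$$
Y(u)=\frac{a\int_X\big(|\nabla u|^2+\mu u^2\big)}{\|u\|_p^2}.
$$

The object of study is the minimizer $f$ of $Y$ among functions in $H^1(\mathbb R^n)$, introduced by Akutagawa, Florit and Petean [1]. It is unique up to translations and constant factors. We normalize it to be the positive radial $H^1$ solution of

$$
-\Delta f+\mu f=\mu f^{p-1}\qquad\text{on }\mathbb R^n. \tag{1}
$$

This function is smooth and bounded, depends only on $m$ and $n$, and satisfies $f'(r)<0$ for $r=|x|>0$; see [1, 4, 5]. By (1), it is a critical point of $Y$ on all of $X$. As in [6], we call $f$, or the metric $f^{p-2}(g+dx^2)$, *stable* if

$$
\frac{d^2}{dt^2}\Big|_{t=0}Y(f+tu)\ge0\qquad\text{for all }u\in C_c^\infty(X).
$$

Define

$$
V=\mu-(p-1)\mu f^{p-2},\qquad q(b)=\int_{\mathbb R^n}\big(|\nabla b|^2+Vb^2\big),\qquad
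\Lambda=-\inf_{\|b\|_2=1}q(b). \tag{2}
$$

Since $V$ is bounded, the infimum is finite, and it is the same over $H^1(\mathbb R^n)$ as over $C_c^\infty(\mathbb R^n)$. The number $\Lambda$ depends only on $m$ and $n$. It is positive, because (1) gives $q(f)=-(p-2)\mu\int f^p<0$.

### Results

**Theorem 1** (Petean–Ruiz [6, Theorem 1.6]). *The solution $f$ is stable if and only if $\lambda_1\ge\Lambda$. Moreover, $\Lambda$ is the constant $\lambda(m,n)$ of [6]. That is, it is the unique $\lambda>0$ for which*

$$
A(\lambda):=\inf_{b\in H^1(\mathbb R^n)\setminus\{0\}}\frac{a\int\big(|\nabla b|^2+(\mu+\lambda)b^2\big)}{\int f^{p-2}b^2}
$$

*equals $(p-1)m(m-1)$.*

**Theorem 2.** *For all $m,n\ge2$ we have $\lambda(m,n)<m$.*

**Corollary 3.** *If $g$ is a Yamabe metric, for example the round metric on $S^m$, then $f$ is stable for every $n\ge 2$.*

### Previous work and what is new

The only earlier proof of Theorem 1 known to me is the one in [6]. It proceeds as follows.

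1. Stability is recast as a lower bound for a constrained, weighted Rayleigh quotient on $X$.
2. A compactness argument and elliptic regularity show that this quotient has smooth minimizers, which lie in a finite-dimensional space.
3. Finite-dimensionality is used to separate variables in a minimizer.
4. Symmetric rearrangement and the compact embedding for radial functions show that $A(\lambda)$ is attained, and hence strictly increasing. This yields the threshold.

The proof in Section 2 needs none of these steps. We use the unweighted $L^2$ norm, so that $\lambda_1$ enters as an additive constant. We then estimate an arbitrary variation by subtracting its mean over $M$, so no auxiliary minimizer has to be constructed. About $f$, the proof uses only that it is a bounded positive minimizer satisfying (1).

Theorem 2 and Corollary 3 were obtained in [6] for $m+n\le9$, by numerical integration of two differential equations. To my knowledge, the proof in Section 3 is the first analytic one and the first to cover all dimensions. The inequality can be quite tight: [6] finds $\lambda(7,2)\approx6.9859$. Section 3 is not needed for Theorem 1.

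Akutagawa, Florit and Petean [1] asked whether $f$ minimizes $Y$ on all of $X$ when $g$ is a Yamabe metric. Corollary 3 verifies the second-order necessary condition for this. It does not decide global minimality.

The tools are classical. Decomposing a linearized operator along the compact factor of a product is standard; see [3] for cylinders and [8] for $\mathbb R^n\times M$. Section 3 uses Pohozaev-type functions and Sturm comparison, as in the uniqueness theory for (1) (see [5]), and the scaling identity of Weinstein [9] (see also [2, §2.1]). Its comparison function $f^{p/2}$ is suggested by the case $n=1$, where it is well known to be the exact first eigenfunction of $-\Delta+V$. No result of [6] is used.

## 2. Proof of Theorem 1

**The second variation.** Let $u\in C_c^\infty(X)$, and put $I=\int_Xf^p$ and $\ell=I^{-1}\int_Xf^{p-1}u$. For small $t$ we have $f+tu>0$. By (1) and Taylor's formula,

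$$
\int_X\big(|\nabla(f+tu)|^2+\mu(f+tu)^2\big)=\mu I(1+2t\ell)+t^2\int_X\big(|\nabla u|^2+\mu u^2\big),
$$

$$
\|f+tu\|_p^2=I^{2/p}\Big(1+2t\ell+t^2\Big[\frac{p-1}{I}\int_Xf^{p-2}u^2-(p-2)\ell^2\Big]+O(t^3)\Big).
$$

Dividing gives $Y(f+tu)=Y(f)+aI^{-2/p}S(u)\,t^2+O(t^3)$, where

$$
S(u)=\int_X\big(|\nabla u|^2+Vu^2\big)+\frac{(p-2)\mu}{I}\Big(\int_Xf^{p-1}u\Big)^2 .
$$

So $f$ is stable if and only if $S\ge0$ on $C_c^\infty(X)$.

**The criterion.** Write $u=\bar u+v$, where $\bar u(x)$ is the mean of $u(\cdot,x)$ over $M$. For each $x$, both $v$ and $\nabla_xv$ have mean zero over $M$, while $f$, $V$ and $\bar u$ do not depend on $y$. Hence $\int_Xf^{p-1}v=0$, all cross terms vanish, and

$$
S(u)=S(\bar u)+\int_X|\nabla_yv|^2+\int_Mq\big(v(y,\cdot)\big)\,dy. \tag{3}
$$

The first term is nonnegative, because $f$ minimizes $Y$ among functions of $x$. The second is at least $\lambda_1\int_Xv^2$, by the Poincaré inequality on $M$. The third is at least $-\Lambda\int_Xv^2$, by (2). Therefore

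$$
S(u)\ge(\lambda_1-\Lambda)\int_Xv^2,
$$

and $f$ is stable if $\lambda_1\ge\Lambda$.

If $\lambda_1<\Lambda$, choose $b\in C_c^\infty(\mathbb R^n)$ with $\|b\|_2=1$ and $q(b)<-\lambda_1$. Choose $\phi$ with $-\Delta_g\phi=\lambda_1\phi$ and $\int_M\phi^2=1$. Then $u=\phi(y)b(x)$ has $\bar u=0$, and (3) gives $S(u)=\lambda_1+q(b)<0$. So $f$ is unstable.

**The constant.** Since $m(m-1)=a\mu$,

$$
A(\lambda)-(p-1)m(m-1)=a\inf_{\|b\|_2=1}\frac{q(b)+\lambda}{\int f^{p-2}b^2}.
$$

The numerators on the right have infimum $\lambda-\Lambda$. The denominators are positive and at most $\|f\|_\infty^{p-2}$. So the right side is negative for $\lambda<\Lambda$ and positive for $\lambda>\Lambda$.

For $\lambda=\Lambda$ it is zero. Indeed, the numerators are then nonnegative and tend to $0$ along a minimizing sequence for $q$, while $q(b)<0$ forces $\int f^{p-2}b^2>1/(p-1)$. Thus $\Lambda=\lambda(m,n)$. ∎

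## 3. Proof of Theorem 2

In this section, primes denote derivatives in $r$, and integrals without limits are over $\mathbb R^n$.

Let $L=-\Delta+V$. We use the following standard fact [7, Chapter XIII]. Suppose a smooth bounded potential tends to a constant at infinity, and the bottom of the spectrum of its Schrödinger operator lies below that constant. Then the bottom of the spectrum is a simple eigenvalue with a smooth positive eigenfunction.

Here $V\to\mu$ and $-\Lambda<0<\mu$. So there is $\chi\in H^1(\mathbb R^n)$ with

$$
L\chi=-\Lambda\chi,\qquad \chi>0,
$$

and $\chi$ is radial because the eigenvalue is simple.

Both $f$ and $\chi$ decay exponentially, together with their first two derivatives. Indeed, each is a radial $H^1$ function, so it tends to $0$. Each solves an equation $\Delta w=cw$, with $c$ bounded and $c\ge\delta^2>0$ for large $r$. Comparison with $Ce^{-\delta r}$ bounds $w$. The interior gradient estimate then bounds $w'$, and the radial equation bounds $w''$. This justifies the limits at infinity and the integrations by parts below.

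We will show that $\chi/f^{p/2}$ is decreasing and insert this into the scaling identity for $L$. The following observation is used twice.

**Lemma.** *Let $w\in C^2(0,\infty)$ tend to $0$ at $0$ and at $\infty$. Suppose $w'=\rho\theta$, where $\rho,\theta\in C^1(0,\infty)$, $\rho>0$, and $\theta'>0$ at every point where $w\ge0$. Then $w<0$ on $(0,\infty)$.*

*Proof.* Otherwise $w$ attains a nonnegative maximum at some point of $(0,\infty)$. At that point $\theta=0$, so $w''=\rho\theta'>0$. This is impossible at a maximum. ∎

**Step 1. The positive function $\beta=-f'/(rf)$ satisfies $\beta'<0$.**

In terms of $\beta$, equation (1) reads

$$
r\beta'+n\beta=r^2\beta^2-\mu+\mu f^{p-2}. \tag{4}
$$

Let $P=r^{n+1}f^2\beta'$. By (4),

$$
P=r^n\big(f'^2-\mu f^2+\mu f^p\big)+nr^{n-1}ff',
$$

so $P$ tends to $0$ at $0$ and at $\infty$. Differentiating (4) and using $f'=-r\beta f$, we get

$$
P'=r^nf^2\big(r\beta''+(n+1)\beta'-2r^2\beta\beta'\big)=r^{n+1}f^2\beta\,\theta,
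\qquad \theta=2\beta-(p-2)\mu f^{p-2}.
$$

Since $f'<0$, we have $\theta'>2\beta'$. Thus $\theta'>0$ wherever $P\ge0$, and the Lemma gives $P<0$.

**Step 2. The energy $E=f'^2-\mu f^2+\frac2p\mu f^p$ satisfies $(E/f^2)'<0$.**

By (1),

$$
E'=-\frac{2(n-1)}{r}f'^2=(n-1)\beta\,(f^2)'.
$$

Since $E$ vanishes at infinity and $\beta$ is strictly decreasing,

$$
E(r)=(n-1)\int_r^\infty\beta(s)\,(-f^2)'(s)\,ds<(n-1)\beta(r)f(r)^2 .
$$

Consequently

$$
\Big(\frac{E}{f^2}\Big)'=\frac{(f^2)'}{f^4}\Big((n-1)\beta f^2-E\Big)<0 .
$$

**Step 3. With $k=p/2>1$, we have $f\chi'<k\chi f'$ for $r>0$.**

Let $h=f^k$. By (1) and the definition of $E$,

$$
\frac{\Delta h}{h}=k\mu\big(1-f^{p-2}\big)+k(k-1)\frac{f'^2}{f^2}
=V+(k^2-1)\mu+k(k-1)\frac{E}{f^2}.
$$

Also $\Delta\chi/\chi=V+\Lambda$. So the Wronskian $W=r^{n-1}(h\chi'-\chi h')$ satisfies

$$
W'=r^{n-1}h\chi\,\Big[\Lambda-(k^2-1)\mu-k(k-1)\frac{E}{f^2}\Big].
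$$

The bracket has positive derivative by Step 2, and $W$ tends to $0$ at $0$ and at $\infty$. The Lemma gives $W<0$, which is the claim.

**Step 4. Conclusion.**

Equation (1) gives

$$
Lf=-2(k-1)\mu f^{p-1},\qquad L(rf')=-2\Delta f=2\mu f^{p-1}-2\mu f .
$$

The second identity follows from $\Delta(x\cdot\nabla f)=x\cdot\nabla\Delta f+2\Delta f$. Hence $\psi=\frac{f}{k-1}+rf'$ satisfies $L\psi=-2\mu f$. Pairing with $\chi$ yields

$$
\Lambda\int\chi\psi=2\mu\int\chi f. \tag{5}
$$

On the other hand, the divergence theorem and Step 3 give

$$
n\int\chi f=-\int r\,(f\chi'+\chi f')>-(k+1)\int r\chi f'.
$$

Since $k=N/(N-2)$, it follows that

$$
\int\chi\psi>\Big(\frac1{k-1}-\frac n{k+1}\Big)\int\chi f
=\frac{(N-2)(m-1)}{2(N-1)}\int\chi f=\frac{2\mu}{m}\int\chi f>0 .
$$

Comparing with (5) gives $\Lambda<m$. ∎

**Proof of Corollary 3.** By Theorems 1 and 2, it suffices to show that $\lambda_1\ge m$.

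If $m\ge3$, the constant function $1$ minimizes the Yamabe functional of $(M,g)$. Its second variation in a direction $\phi$ of mean zero is a positive multiple of $\int_M(|\nabla\phi|^2-m\phi^2)$, by the expansion at the start of Section 2 carried out on $M$. So $\lambda_1\ge m$.

If $m=2$, then $g$ has Gauss curvature $1$. So $M$ is the round $S^2$ or $\mathbb{RP}^2$, and $\lambda_1\ge2$. ∎

## References

[1] K. Akutagawa, L. Florit, J. Petean, *On Yamabe constants of Riemannian products*, Comm. Anal. Geom. 15 (2007), 947–969.

[2] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007), 1070–1111.

[3] V. Felli, M. Schneider, *Perturbation results of critical elliptic equations of Caffarelli–Kohn–Nirenberg type*, J. Differential Equations 191 (2003), 121–142.

[4] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. in Math. Suppl. Stud. 7A (1981), 369–402.

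[5] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[6] J. Petean, J. M. Ruiz, *Stable solutions of the Yamabe equation on non-compact manifolds*, J. Math. Soc. Japan 68 (2016); arXiv:1502.01092. Theorem numbers refer to the arXiv version.

[7] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[8] S. Terracini, N. Tzvetkov, N. Visciglia, *The nonlinear Schrödinger equation ground states on product spaces*, Anal. PDE 7 (2014), 73–96.

[9] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
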